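\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amsfonts}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\codim}{\operatorname{codim}}

\newtheorem{thm}{THEOREM}
\newtheorem{prop}{PROPOSITION}
\newtheorem{cor}{COROLLARY}
\theoremstyle{remark}
\newtheorem{rem}{REMARK}
\begin{document}

\title{Smoothness and Unimodality of the Operator-Selfdecomposable
Probability Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent {\footnotesize \textbf{ABSTRACT.} We determine exactly how smooth
a selfdecomposable, or operator-selfdecomposable, distribution on $\Rset^d$
is. For a classical class $L$ law, the density is of class $C^r$ if and only
if, for every proper subspace $W$, the background driving L\'evy process
jumps outside $W$ at a rate larger than $\codim W+r$, or has a Gaussian part
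not carried by $W$. For a general exponent $Q$, the subspaces are the
$Q$-invariant ones and the threshold is read from the spectrum of $Q$ on
$\Rset^d/W$. We also prove that every symmetric operator-selfdecomposable
density decreases along the orbits of its exponent. Without symmetry,
Yamazato's unimodality theorem fails for exponents arbitrarily close to the
identity.
\medskip

MSC\,2020 \textit{subject classifications.} Primary 60E07; secondary 60E15,
60G51, 60H05.

}
\end{quote}

\medskip
Abbreviated title:
\begin{center}
DENSITIES OF SELFDECOMPOSABLE MEASURES
\end{center}

\vfill\pagebreak
The limit laws of normalized sums of independent, uniformly negligible random
vectors form the L\'evy class $L$ when the norming is by scalars, and
Urbanik's class of operator-selfdecomposable laws when it is by matrices.
Each of them is a random integral with respect to a background driving
L\'evy process (BDLP). A basic problem is to read the properties of the limit
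law from that process. Iksanov, Jurek and Schreiber (2004) did this for an
algebraic property, the factorization property. We do it for two analytic
ones, the smoothness and the shape of the density.

On the line both are understood. The order of smoothness is governed by one
number, the jump rate of the BDLP; cf.\ Zolotarev (1963), Wolfe (1971), Sato
and Yamazato (1978) and Sato (1999), Theorem 28.4. The density is always
unimodal, by Yamazato (1978). Much less is known on $\Rset^d$. Full laws are
absolutely continuous, by Sato (1982) for class $L$ and by Yamazato (1983) in
the operator case. There are sufficient conditions for the existence and
smoothness of transition densities of Ornstein--Uhlenbeck processes with
infinitely many jumps; cf.\ Masuda (2004) and Priola and Zabczyk (2009). We
know of no general criterion even for continuity of the limit density. As to
shape, symmetric class $L$ laws are unimodal, by Kanter (1977) in the stable
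case and by Wolfe (1978) in general. Those proofs use the fact that the
L\'evy measure is spread along straight rays, which is no longer so under
matrix norming.

Section 1 fixes the notation and collects some estimates of oscillatory
integrals. In Section 2 we solve the smoothness problem (Theorem 1). The
criterion is necessary and sufficient for every dimension, every exponent and
every order of smoothness, the borderline cases included, and it asks nothing
of the BDLP beyond the existence of the random integral. Section 3 treats
unimodality. It holds for all symmetric operator-selfdecomposable laws
(Theorem 2), which also obey a log-concavity inequality (Corollary 2), and it
fails in general (Theorem 3). Examples, among them the laws with the
factorization property, are in Section 4. We do not settle whether
nonsymmetric laws with a \emph{scalar} exponent are unimodal for $d\ge2$.

\medskip
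\textbf{1. Introduction and notation.} Throughout, $Q$ is a real $d\times d$
matrix whose eigenvalues have positive real parts. Let $\rho=[a,R,N]$ be an
infinitely divisible law on $\Rset^d$ with shift $a$, Gaussian covariance $R$
and L\'evy measure $N$, such that $\int_{|y|>1}\log|y|\,N(dy)<\infty$. Let
$Y_\rho$ be a L\'evy process with $\mathcal{L}(Y_\rho(1))=\rho$, and put
\begin{equation}\label{rep}
\mu=\mathcal{I}_Q(\rho)=\mathcal{L}\Big(\int_0^\infty
e^{-sQ}\,dY_\rho(s)\Big),\qquad
\log\hat\mu(\xi)=\int_0^\infty\log\hat\rho(e^{-sQ^*}\xi)\,ds .
\end{equation}
These laws are called \textit{$Q$-selfdecomposable}. Every full
operator-selfdecomposable law has this form for some $Q$; cf.\ Urbanik
(1972), Sato and Yamazato (1984) and Jurek and Mason (1993). The choice $Q=I$
gives the class $L$. Splitting the integral at $t>0$ gives
\begin{equation}\label{dec}
\mu=(e^{-tQ}\mu)*\mu_t,\qquad
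\mu_t=\mathcal{L}\Big(\int_0^te^{-sQ}\,dY_\rho(s)\Big).
\end{equation}

Let $W\ne\Rset^d$ be a $Q$-invariant subspace; $W=\{0\}$ is allowed. We
denote by $\tau(W)$ the trace of the operator induced by $Q$ on $\Rset^d/W$,
and by $q(W)$ the largest real part of its eigenvalues. The \textit{escape
rate} of the BDLP from $W$ is
\[
\lambda(W)=\begin{cases}N(\Rset^d\setminus W)&\text{if the range of $R$ lies
in $W$},\\ \infty&\text{otherwise}.\end{cases}
\]

For real $r\ge0$, a function is said to be \textit{of class $c^r$} if it is
$\lfloor r\rfloor$ times continuously differentiable and, on compact sets,
its derivatives of that order have modulus of continuity
$o(\delta^{r-\lfloor r\rfloor})$. For integer $r$ this is the usual class
$C^r$. Otherwise it is the little H\"older class.

Let $\mathcal{E}$ be the $d$-dimensional space of real solutions of
$P(-d/ds)p=0$, where $P$ is the characteristic polynomial of $Q$. It contains
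the functions
\[
p^{\xi,y}(s)=\xi\cdot e^{-sQ}y,\qquad \xi,y\in\Rset^d .
\]
For $p\in\mathcal{E}$ write $p_s=p(s+\cdot)$,
$\|p\|=\sup_{[0,1]}|p|$, and
\[
I(p)=\int_0^\infty(e^{ip(s)}-1)\,ds,\qquad
\sigma(p)=\sup\{s\ge0:\|p_s\|\ge1\},
\]
with $\sup\emptyset=0$. Below $C$ and $c$ are positive constants that may
change from line to line.

\begin{prop}
There are $C,\beta,\gamma>0$, depending only on $Q$, such that for all
$p,\tilde p\in\mathcal{E}$ and $T\in\Rset$:
\begin{itemize}
\item[\emph{(a)}] $\|p_{T+u}\|\le Ce^{-\beta u}\|p_T\|$ for $u\ge0$, and
$\int_T^\infty|p|\,ds\le C\|p_T\|$;
\item[\emph{(b)}] $|\int_S^Te^{ip(s)}ds|\le C\|p_T\|^{-\gamma}$ for all
$S\le T$;
\item[\emph{(c)}] $|I(p)+\sigma(p)|\le C$;
\item[\emph{(d)}] $\sigma(p)\le C\log(2+\|p\|)$ and
$|\sigma(p+\tilde p)-\sigma(p)|\le\sigma(\tilde p)+C$.
\end{itemize}
\end{prop}

\textit{Proof.} The shifts form a group on $\mathcal{E}$ whose generator
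$d/ds$ has all its eigenvalues in the open left half-plane. This gives (a).

Since $d/ds$ is invertible on $\mathcal{E}$, equivalence of norms shows that
on $[0,1]$ we have $\max_{1\le j\le d}|p^{(j)}|\ge c\|p\|$ and
$\max_{j\le d+1}|p^{(j)}|\le C\|p\|$. Hence $[0,1]$ splits into a bounded
number of intervals, on each of which one derivative $p^{(j)}$, $1\le j\le
d$, has modulus at least $c\|p\|$. If $j\ge2$ we apply van der Corput's lemma
(Stein (1993), Chapter VIII): $|\int_Je^{ip}|\le C_jA^{-1/j}$ whenever
$|p^{(j)}|\ge A$ on the interval $J$. If $j=1$ we integrate by parts and use
the bound on $p''$. It follows that $|\int_Je^{ip}|\le C\|p\|^{-1/d}$ for
every interval $J\subset[0,1]$, the case $\|p\|\le1$ being trivial. Apply this
to $p_{T-n}$, $n=1,2,\dots$, and note that $\|p_{T-n}\|\ge ce^{\beta
n}\|p_T\|$ by (a). Summation gives (b) with $\gamma=1/d$.

For (c), split the integral at $\sigma=\sigma(p)$. We have
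$\|p_\sigma\|\le1$, with equality if $\sigma>0$. Use (b) on $[0,\sigma]$ and
(a) on $[\sigma,\infty)$. Finally (a) gives the first bound in (d), and also
$\sigma(p\pm\tilde p)\le\max(\sigma(p),\sigma(\tilde p))+C$, from which the
second follows.

\medskip
\textbf{2. The smoothness of the density.} Our main result says that
smoothness is decided by a competition, on each quotient $\Rset^d/W$, between
the rate at which the BDLP jumps and the rate at which $e^{-sQ}$ contracts.

\begin{thm}
Let $\mu=\mathcal{I}_Q(\rho)$ and $r\ge0$. The following are equivalent.
\begin{itemize}
\item[\emph{(i)}] For every $Q$-invariant subspace $W\ne\Rset^d$,
\begin{equation}\label{crit}
\lambda(W)>\tau(W)+r\,q(W).
\end{equation}
\item[\emph{(ii)}] $\int(1+|\xi|)^r|\hat\mu(\xi)|\,d\xi<\infty$.
\item[\emph{(iii)}] $\mu$ has a density of class $c^r$ on $\Rset^d$.
\end{itemize}
In particular, a class $L$ distribution has a density of class $c^r$ if and
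only if $\lambda(W)>\codim W+r$ for every subspace $W\ne\Rset^d$.
\end{thm}

\textit{Proof.} Fourier inversion and dominated convergence show that (ii)
implies (iii). We prove that (i) is sufficient for (ii) and necessary for
(iii).

\medskip
\textit{Sufficiency. Step 1: removing the Gaussian part.} Write
$R=\sum_ly_ly_l^*$. Since $x^2/2\ge K(1-\cos(x/\sqrt K))$, replacing $R$ by
atoms of $N$ of mass $K$ at the points $y_l/\sqrt K$ can only increase
$|\hat\mu|$. For large $K$ it preserves (\ref{crit}). So assume $R=0$.

\textit{Step 2: a uniform version of} (\ref{crit}). Let $q_1,q_2,\dots$ be
the distinct real parts of the eigenvalues of $Q$, and let
$\Rset^d=\bigoplus_kE_k$ be the corresponding spectral decomposition. The
projections $P_k$ onto $E_k$ are polynomials in $Q$. Write
$Q=\sum_kq_kP_k+J$. Then $J$ commutes with every $P_k$ and has purely
imaginary spectrum, so $\|e^{sJ}\|\le C(1+|s|)^d$.

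Call a subspace $V$ \textit{graded} if $V=\bigoplus_k(V\cap E_k)$. For graded
$V\ne\Rset^d$ put
\[
\tau(V)=\sum_kq_k\dim\big(E_k/(V\cap E_k)\big),\qquad
q(V)=\max\{q_k:E_k\not\subset V\},
\]
and $\omega(V)=\tau(V)+rq(V)$. Invariant subspaces are graded, and for them
these definitions agree with the earlier ones. Let
\[
\mathcal{V}(y)=\{P_kQ^jy:\ k\ge1,\ 0\le j<d\},\qquad
\delta(V,y)=\max_{v\in\mathcal{V}(y)}\dist(v,V).
\]
The set $W=\{y:\delta(V,y)=0\}$ is a $Q$-invariant subspace of $V$. Hence
\[
N\{y:\delta(V,y)>0\}=\lambda(W)>\omega(W)\ge\omega(V).
\]
We claim that there is $\eta>0$ such that, for all graded $V\ne\Rset^d$,
\begin{equation}\label{unif}
N(A(V))\ge\omega(V)+\eta,\qquad
A(V)=\{y:|y|\le1/\eta,\ \delta(V,y)>\eta\}.
\end{equation}
For one $V$ this follows from monotone convergence. It then holds, with a
smaller $\eta$, for all graded subspaces near $V$, because $\delta(V,y)$ is
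continuous in $V$, uniformly for bounded $y$. The graded subspaces with given
dimensions $\dim(V\cap E_k)$ form a compact set on which $\omega$ is
constant, and there are finitely many such sets. This proves the claim.

All the sets $A(V)$ lie in one annulus $\{c\le|y|\le1/\eta\}$. Restricting
$N$ to it only increases $|\hat\mu|$, so we may assume that $N$ is finite.

\textit{Step 3: a random polytope.} Let $\Pi$ be a Poisson process on
$(0,\infty)\times\Rset^d$ with intensity $ds\,N(dy)$. By Proposition 1(c),
\[
|\hat\mu(\xi)|\le C\exp\Big(-\int\sigma(p^{\xi,y})N(dy)\Big)
=C\,\mathbb{P}\{s>\sigma(p^{\xi,y})\text{ for all }(s,y)\in\Pi\}.
\]
If $s>\sigma(p^{\xi,y})$, then $\|p^{\xi,y}_s\|<1$. For
$v\in\mathcal{V}(y)$, the number $\xi\cdot e^{-sQ}v$ is a fixed linear
combination of derivatives of $p^{\xi,y}$ at $s$, so it is bounded by a
constant $C_0$. Therefore
\begin{equation}\label{poly}
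\int(1+|\xi|)^r|\hat\mu(\xi)|\,d\xi\le
C\,\mathbb{E}\int_{\mathcal{K}}(1+|\xi|)^r\,d\xi ,
\end{equation}
where $\mathcal{K}$ is the set of all $\xi$ such that
$|\xi\cdot e^{-sQ}v|\le C_0$ for all $(s,y)\in\Pi$ and $v\in\mathcal{V}(y)$.

\textit{Step 4: choosing a basis.} Put $s_0=0$ and $V_0=\{0\}$. Suppose that
a stopping time $s_i$ and a graded subspace $V_i$ of dimension $i<d$ have
been chosen. Let $s_{i+1}$ be the first $s>s_i$ at which $\Pi$ has a point
$(s,y)$ with $y\in A(e^{sJ}V_i)$. Take the first $v\in\mathcal{V}(y)$, in some
fixed order, with $\dist(v,e^{s_{i+1}J}V_i)>\eta$. It lies in one of the
spaces $E_k$; denote the corresponding $q_k$ by $b_{i+1}$. Put
\[
u_{i+1}=e^{-s_{i+1}J}v,\qquad V_{i+1}=V_i\oplus\Rset u_{i+1}.
\]
The subspace $e^{sJ}V_i$ is graded and has the same value of $\omega$ as
$V_i$. So by (\ref{unif}) the waiting time $D_i=s_{i+1}-s_i$ satisfies
\begin{equation}\label{wait}
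\mathbb{P}(D_i>t\mid\text{the past up to }s_i)\le e^{-(\omega(V_i)+\eta)t}.
\end{equation}

We obtain a basis $u_1,\dots,u_d$ with $|u_i|\le C(1+s_d)^d$ and
$\dist(u_{i+1},V_i)\ge c(1+s_d)^{-d}$. The determinant and the inverse of the
matrix $(u_1,\dots,u_d)$ are thus controlled by powers of $1+s_d$. Every
$\xi\in\mathcal{K}$ satisfies $|\xi\cdot u_i|\le C_0e^{b_is_i}$ for all $i$.
Consequently
\[
\int_{\mathcal{K}}(1+|\xi|)^rd\xi\le
C(1+s_d)^C\exp\Big(\sum_{l=1}^db_ls_l+r\max_lb_ls_l\Big).
\]
Now $\tau(V_i)=\sum_{l>i}b_l$ and $q(V_i)=\max_{l>i}b_l$. Hence
\[
\sum_lb_ls_l=\sum_{i=0}^{d-1}\tau(V_i)D_i,\qquad
\max_lb_ls_l\le\sum_{i=0}^{d-1}q(V_i)D_i .
\]
So the right side of (\ref{poly}) is at most
$C\,\mathbb{E}\exp\sum_i(\omega(V_i)+\eta/2)D_i$. Conditioning successively
and using (\ref{wait}), we see that this is finite.

\medskip
\textit{Necessity.} Suppose that $\mu$ has a density $f$ of class $c^r$ and
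that $\lambda\le\tau+rq$ for some $W$, which we now omit from the notation.
Then the range of $R$ lies in $W$, and the restriction $N'$ of $N$ to
$\Rset^d\setminus W$ has finite mass $\lambda$. After a translation,
$\mu=\mu_W*\mu'$, where $\mu_W$ is concentrated on $W$ and
\[
\hat\mu'(\xi)=\exp\int I(p^{\xi,y})\,N'(dy).
\]
Choose $\varphi\in C_c^\infty(\Rset^d)$ with $\int\varphi\,d\mu_W=1$, and put
$F=\varphi f$. We shall estimate, in two incompatible ways, the quantity
\[
H(t)=\int_{W^\perp}\chi(\theta)\,\hat F(e^{tQ^*}\theta)\,d\theta ,
\qquad t\to\infty .
\]
Here $\chi\ge0$ is a nonzero smooth function on $W^\perp$, supported in a
small neighbourhood of a point $\theta_0$.

To choose $\theta_0$, identify $W^\perp$ with the dual of $\Rset^d/W$, and
keep the letter $Q$ for the induced operator. Take $0\ne u\in\Rset^d/W$ with
$|e^{-tQ}u|\le Ce^{-qt}$; the real or the imaginary part of a suitable
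eigenvector will do. By Fubini's theorem, almost every $\theta_0\in W^\perp$
satisfies
\[
e^{i\theta_0\cdot u}\ne1,\qquad \theta_0\cdot y\ne0\ \text{ for $N'$-almost
all }y .
\]
Fix such a point.

\textit{Step 1: the upper bound.} Let $\bar F$ be the function on
$\Rset^d/W$ obtained by integrating $F$ along $W$. It has compact support and
is of class $c^r$. So, with $n=\lfloor r\rfloor+1$, its $n$-th differences
satisfy $\sup|\Delta_h^n\bar F|=o(|h|^r)$ as $h\to0$. If the support of
$\chi$ is small, we can write $\chi(\theta)=(e^{i\theta\cdot
u}-1)^n\chi_1(\theta)$ with $\chi_1\in C_c^\infty$. Let
$\psi(x)=\int\chi_1(\theta)e^{i\theta\cdot x}d\theta$ and $h=e^{-tQ}u$. Then
\[
H(t)=\int\bar F(x)\,(\Delta_u^n\psi)(e^{tQ}x)\,dx
=\int(\Delta_{-h}^n\bar F)(x)\,\psi(e^{tQ}x)\,dx .
\]
Since $\int|\psi(e^{tQ}x)|dx=Ce^{-\tau t}$, we get
\begin{equation}\label{upper}
H(t)=o(e^{-(\tau+rq)t}).
\end{equation}

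In the next two steps $\xi=e^{tQ^*}\theta$, and limits are taken as
$(\theta,t)\to(\theta_0,\infty)$ with $\theta\in W^\perp$. Note that
$p^{\xi,y}(s)=p^{\theta,y}(s-t)$.

\textit{Step 2: modulus and argument of $\hat\mu'(\xi)$.} By Proposition
1(d), $\sigma(p^{\xi,y})\le t+C\log(2+|y|)$ for bounded $\theta$. Proposition
1(c) and the logarithmic moment of $N'$ then give
\begin{equation}\label{mod}
|\hat\mu'(\xi)|\ge ce^{-\lambda t}.
\end{equation}
An argument of $\hat\mu'(\xi)$ is
\[
\int N'(dy)\int_{-t}^\infty\sin p^{\theta,y}(s)\,ds .
\]
The inner integral is uniformly bounded, by Proposition 1(c). It converges
whenever $\theta_0\cdot y\ne0$. Indeed, its part over $[-T,\infty)$ is
continuous in $\theta$, and its part over $[-t,-T]$ is at most
$C\|p^{\theta,y}_{-T}\|^{-\gamma}$, which is small for large $T$ and
$\theta$ near $\theta_0$. By dominated convergence, the argument of
$\hat\mu'(\xi)$ tends to a limit $\phi_0$.

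\textit{Step 3: the cutoff has no effect.} Write
$\varphi(x)=\int\check\varphi(\zeta)e^{i\zeta\cdot x}d\zeta$. Since $\xi\in
W^\perp$, we have $\hat\mu_W(\xi+\zeta)=\hat\mu_W(\zeta)$. Thus
\begin{equation}\label{ratio}
\frac{\hat F(\xi)}{\hat\mu'(\xi)}=\int\check\varphi(\zeta)\,
\hat\mu_W(\zeta)\exp\Big(\int[I(p+\tilde p)-I(p)]\,N'(dy)\Big)d\zeta ,
\end{equation}
where $p=p^{\xi,y}$ and $\tilde p=p^{\zeta,y}$. By Proposition 1(c) and (d),
\[
|I(p+\tilde p)-I(p)|\le C\log(2+|\zeta|)+C\log(2+|y|).
\]
So the exponential in (\ref{ratio}) is at most $C(1+|\zeta|)^C$ in modulus.

Fix $\zeta$, and fix $y$ with $\theta_0\cdot y\ne0$. Then
$\|p_{t/2}\|\to\infty$ and $\|\tilde p_{t/2}\|\to0$. Split the integral
$I(p+\tilde p)-I(p)=\int_0^\infty(e^{i(p+\tilde p)}-e^{ip})ds$ at $t/2$. Its
first part tends to $0$ by Proposition 1(b), applied to $p$ and to
$p+\tilde p$. Its second part is at most $\int_{t/2}^\infty|\tilde p|\,ds$,
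which also tends to $0$. Dominated convergence, first in $y$ and then in
$\zeta$, shows that (\ref{ratio}) tends to $\int\varphi\,d\mu_W=1$.

\textit{Step 4: conclusion.} By Steps 2 and 3 there is a neighbourhood of
$\theta_0$ on which, for all large $t$,
\[
\operatorname{Re}\big(e^{-i\phi_0}\hat F(e^{tQ^*}\theta)\big)\ge
\tfrac12|\hat\mu'(e^{tQ^*}\theta)|\ge ce^{-\lambda t}.
\]
If $\chi$ is supported there, then $|H(t)|\ge ce^{-\lambda t}$. As
$\lambda\le\tau+rq$, this contradicts (\ref{upper}). The proof is complete.

\medskip
The convolution power $\mu^{*t}$ has the escape rates $t\lambda(W)$, and
$|\hat\mu|^2$ is the modulus of the Fourier transform of $\mu^{*2}$. Hence
Theorem 1 gives the following.

\begin{cor}
Let $W$ range over the $Q$-invariant subspaces other than $\Rset^d$.
\begin{itemize}
\item[\emph{(a)}] $\mu$ has a $C^\infty$ density iff $\lambda(W)=\infty$ for
all $W$.
\item[\emph{(b)}] $\mu$ has a density in the Sobolev space $H^r$, $r\ge0$,
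iff $\lambda(W)>\frac12\tau(W)+rq(W)$ for all $W$.
\item[\emph{(c)}] The L\'evy process with law $\mu$ at time $1$ has a density
of class $c^r$ at time $t>0$ iff $t\lambda(W)>\tau(W)+rq(W)$ for all $W$.
\end{itemize}
\end{cor}

\begin{rem}
Conditions indexed by subspaces, and the step by step choice of a basis, also
occur in the finiteness criterion for the Brascamp--Lieb inequality; cf.\
Bennett, Carbery, Christ and Tao (2008). Here the basis is chosen by the
jumps of the BDLP, and this covers diffuse L\'evy measures and arbitrary
Jordan structure at once.
\end{rem}

\medskip
\textbf{3. Unimodality.} Under matrix norming, the rays through the origin
are replaced by the orbits $\{e^{tQ}x:t\in\Rset\}$, which may be parabolas or
spirals. In the symmetric case the density is monotone along them.

\begin{thm}
If $\rho$ is symmetric, then $\mu=\mathcal{I}_Q(\rho)$ satisfies
\begin{equation}\label{uni}
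\mu(e^{-tQ}B)\ge e^{-t\tr Q}\mu(B)
\end{equation}
for all $t\ge0$ and all Borel sets $B$. Thus a density $f$ of $\mu$ satisfies
$f(e^{-tQ}x)\ge f(x)$ almost everywhere. If $f$ is continuous, then every
nonempty set $\{f>c\}$ is contractible.
\end{thm}

The proof rests on a correlation inequality. Both the inequality and its
proof by duplication of variables are essentially those of Ginibre (1970) for
plane rotators. Related inequalities were used by Regev and
Stephens-Davidowitz (2017) for lattices and by Price (2017) for abelian
Cayley graphs.

\begin{prop}
Let $\nu$ be a symmetric infinitely divisible law with integrable Fourier
transform and continuous density $g$. For every symmetric probability measure
$\nu'$ and every $x$,
\begin{equation}\label{gin}
g(0)\,(g*\nu')(x)\ge g(x)\,(g*\nu')(0).
\end{equation}
\end{prop}

\textit{Proof.} It suffices to show that
$g(0)[g(x+y)+g(x-y)]-2g(x)g(y)\ge0$, and then to integrate with respect to
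$\nu'(dy)$. By Fourier inversion, this expression is a positive multiple of
\[
\iint(\cos\xi\cdot x-\cos\xi'\cdot x)(\cos\xi\cdot y-\cos\xi'\cdot y)\,
\hat\nu(\xi)\hat\nu(\xi')\,d\xi\,d\xi'.
\]
Substitute $\xi=u+v$ and $\xi'=u-v$. We get a positive multiple of
$\iint h(u)h(v)K(u,v)\,du\,dv$, where $h(u)=\sin(u\cdot x)\sin(u\cdot y)$
and, for $\nu=[0,A,M]$,
\[
K(u,v)=e^{-u\cdot Au}\,e^{-v\cdot Av}
\exp\Big(2\int\big(\cos(u\cdot z)\cos(v\cdot z)-1\big)M(dz)\Big).
\]
If $M$ is finite, $K$ is a positive semidefinite kernel, because the
exponential of such a kernel is again one. In general $K$ is a pointwise
limit of kernels of that form. Since $K$ is continuous and integrable, the
double integral is nonnegative.

\medskip
\textit{Proof of Theorem 2.} Suppose first that $R$ is invertible, so that
$\hat\mu$ is integrable. The law $e^{-tQ}\mu$ has the density
$g(x)=e^{t\tr Q}f(e^{tQ}x)$. By (\ref{dec}), $f=g*\mu_t$ with $\mu_t$
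symmetric. So (\ref{gin}) gives
\[
\frac{f(x)}{f(0)}\ge\frac{g(x)}{g(0)}=\frac{f(e^{tQ}x)}{f(0)} .
\]
This is (\ref{uni}). In general replace $R$ by $R+\varepsilon I$ and let
$\varepsilon\to0$; an inequality between measures survives weak limits. If
$f$ is continuous, the maps $e^{-tQ}$, $0\le t\le\infty$, contract $\{f>c\}$
within itself to the origin.

\medskip
The same inequality gives a log-concavity property. It is of the type of the
(B)-theorem of Cordero-Erausquin, Fradelizi and Maurey (2004), which
Eskenazis, Nayar and Tkocz (2018) extended to Gaussian mixtures. The laws
below need be neither log-concave nor Gaussian mixtures.

\begin{cor}
Let $X_1,\dots,X_n$ be independent $Q$-selfdecomposable vectors with symmetric
BDLP's, whose sum has a continuous density. Let $f_u$ be the density of
$\sum_ie^{u_iQ}X_i$. Then $\Phi(u)=\log f_u(0)$ is concave on $\Rset^n$.
\end{cor}

\textit{Proof.} By (\ref{dec}), an increase of $u_i$ amounts to adding an
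independent symmetric summand. Hence the Fourier transform of $f_u$ is
dominated by that of $e^{(\min_iu_i)Q}\sum_iX_i$, which is integrable by
Theorem 1. So $\Phi$ is finite and continuous. Apply (\ref{gin}) with
$g=f_u$ and with $\nu'$ the law of the summand produced by an increase of
$u_i$. Integrate in $x$ against the law of the summand produced by an
increase of $u_j$, $j\ne i$. This shows that the mixed differences of $\Phi$
are nonnegative. Moreover $\Phi(u+(t,\dots,t))=\Phi(u)-t\tr Q$. Both
properties survive mollification. The Hessian of a mollified $\Phi$ therefore
has nonnegative off-diagonal entries and zero row sums, so it is negative
semidefinite.

\medskip
On the line, Yamazato's theorem removes the assumption of symmetry. For
matrix norming it cannot be removed, even if unimodality is only taken to
mean that the superlevel sets are connected.

\begin{thm}
For every $p>1$ there are a dimension $d$ and a $Q$-selfdecomposable law on
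$\Rset^d$, with $Q=\operatorname{diag}(p,1,\dots,1)$, whose density $f$ is
$C^\infty$ and has a disconnected superlevel set $\{f>c\}$. In particular,
$f$ has at least two local maxima.
\end{thm}

\textit{Proof. Step 1: a curved ridge in the plane.} Let
$k=2\sqrt p/(1+p)<1$, and for $\delta\ge0$ put
\[
h_\delta(v)=\frac{v^{1+\delta}}{\sqrt{1-2kv+v^2}},\qquad v>0 .
\]
Put $v_1=1/k$. Then $h_0(v_1)=(1-k^2)^{-1/2}>1=h_0(\infty)$, while
$h_\delta(\infty)=\infty$ for $\delta>0$. So we can fix $\delta>0$ and
$v_1<v_2<v_3$ with $h_\delta(v_2)<\min(h_\delta(v_1),h_\delta(v_3))$.

Let $Z=(Z_1,Z_2)$ be a centered Gaussian vector with standard deviations
$\kappa$ and $1$ and correlation $k$. Let $n_\varepsilon$ be the density of
$\varepsilon Z$. Put $b=(p-1)(1+\delta)$ and $w(t)=t^be^{-t^2}1_{\{t>0\}}$,
and define
\[
g_\varepsilon(x)=\int_0^\infty w(t)\,n_\varepsilon(x_1-t^p,x_2-t)\,dt .
\]
Fix $t_0>0$ and substitute $t=t_0+\varepsilon u$. The function $w$ is
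bounded, $n_1$ is uniformly continuous, and $n_1(z_1,z_2)\le Ce^{-z_2^2/2}$.
So, as $\varepsilon\to0$ and uniformly in $y\in\Rset$,
\[
\varepsilon\,g_\varepsilon(t_0^p+\varepsilon y,\,t_0)\longrightarrow
w(t_0)\int n_1(y-pt_0^{p-1}u,\,-u)\,du .
\]
The last integral is the density of $Z_1-pt_0^{p-1}Z_2$ at $y$. It is largest
at $y=0$. There the limit equals $C_\kappa\,h_\delta(v)e^{-t_0^2}$, where
$v=pt_0^{p-1}/\kappa$ and $C_\kappa$ does not depend on $t_0$.

Let $t_1<t_2<t_3$ correspond to $v_1,v_2,v_3$. They tend to $0$ with
$\kappa$. So we can fix first $\kappa$ and then $\varepsilon$ so small that
\begin{equation}\label{gap}
\sup_{x_1}g_\varepsilon(x_1,t_2)<
\min\big(g_\varepsilon(t_1^p,t_1),\,g_\varepsilon(t_3^p,t_3)\big).
\end{equation}

\textit{Step 2: the law.} Let $m\ge1$ and $\alpha=(m+b+1)/2$. Let $(r_i)$ be
a Poisson process on $(0,\infty)$ with intensity $2\alpha e^{-r^2}dr/r$, and
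let $G_i$ be standard Gaussian vectors in $\Rset^m$. All of these are
independent of each other and of $Z$. With $c_s=\Gamma(s/2)\alpha^{1-s/2}$,
put
\[
X=\Big(c_p^{-1}\sum_ir_i^p+\varepsilon Z_1,\ \
c_1^{-1}\sum_ir_i+\varepsilon Z_2,\ \ \sum_ir_iG_i\Big)\in\Rset^{m+2}.
\]
This vector has the form (\ref{rep}). Its jump part is driven by a compound
Poisson process of rate $2\alpha$ with jumps $(E^p/c_p,\,E/c_1,\,EG)$, where
$\mathbb{P}(E>r)=e^{-r^2}$. Its Gaussian part is driven by a Brownian motion
in the first two coordinates with covariance
\[
\varepsilon^2\begin{pmatrix}2p\kappa^2&(1+p)k\kappa\\
(1+p)k\kappa&2\end{pmatrix},
\]
and this matrix is positive semidefinite by the choice of $k$.

\textit{Step 3: its density.} The numbers $r_i^2$ are the jumps of a gamma
process. Hence $T=(\sum_ir_i^2)^{1/2}$ has a density proportional to
$t^{2\alpha-1}e^{-t^2}$, and $T$ is independent of the ratios $r_i/T$; cf.\
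Kingman (1993), Chapter 9. Put $\zeta_s=c_s^{-1}\sum_i(r_i/T)^s$. Given the
$r_i$, the last $m$ coordinates of $X$ are Gaussian with covariance $T^2I$.
So $X$ has the density
\[
f(x,z)=\mathbb{E}\Big[n_\varepsilon(x_1-T^p\zeta_p,\,x_2-T\zeta_1)\,
(2\pi T^2)^{-m/2}e^{-|z|^2/2T^2}\Big].
\]
It is continuous, since $\mathbb{E}T^{-m}<\infty$, and $f(x,z)\le f(x,0)$.
As $2\alpha-1-m=b$, we have
\[
f(x,0)=C_m\int_0^\infty w(t)\,
\mathbb{E}\,n_\varepsilon(x_1-t^p\zeta_p,\,x_2-t\zeta_1)\,dt .
\]
The sum $\sum_ir_i^s$ has mean $\alpha\Gamma(s/2)$ and variance
$\alpha\Gamma(s)$. Therefore $\zeta_p$ and $\zeta_1$ tend to $1$ in
probability as $m\to\infty$, and $f(x,0)/C_m\to g_\varepsilon(x)$ uniformly
in $x$.

By (\ref{gap}), for large $m$ the supremum of $f$ over the hyperplane
$x_2=t_2$ is smaller than the values of $f$ at two points on opposite sides
of it. By Theorem 1, $f$ has an integrable Fourier transform, so it is
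uniformly continuous and vanishes at infinity. Convolution with a
nondegenerate $Q$-selfdecomposable Gaussian law of small enough covariance
makes $f$ smooth and keeps these strict inequalities. The smoothed density
has a local maximum on each side of the hyperplane, and the theorem follows.

\begin{rem}
Products of copies of this law have as many local maxima as one wishes. The
construction needs the curve $t\mapsto(t^p,t)$ to bend, and so it gives
nothing for $p=1$.
\end{rem}

\medskip
\textbf{4. Examples.} We illustrate Theorem 1, first for class $L$ and then
for other exponents.

\textbf{A.} 1. \textit{Sums of gamma vectors.} Let
$X=\sum_i\gamma_iv_i$ be a finite sum, where $v_i\in\Rset^d$ and the
$\gamma_i$ are independent gamma variables with shape parameters $a_i$. Then
$X$ has a density of class $c^r$ exactly when
\[
\sum_{v_i\notin W}a_i>\codim W+r\qquad\text{for all subspaces }W\ne\Rset^d .
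\]

2. \textit{Linear functionals do not decide.} Let $R=0$, and let $N$ be
$\lambda$ times the uniform law on the unit sphere, $d\ge2$. The density is
of class $c^r$ iff $\lambda>d+r$, whereas each nontrivial one-dimensional
projection has such a density iff $\lambda>1+r$. Subspaces of codimension
greater than one are therefore needed in (\ref{crit}).

3. \textit{The factorization property.} Suppose that
$\mu=\mathcal{I}_I(\rho)$ is such that $\mu*\rho$ is again in $L$, say
$\mu*\rho=\mathcal{I}_I(\rho')$ with $\rho'=[a',R',N']$. By Iksanov, Jurek
and Schreiber (2004), Theorem 1, we then have
$\rho=\mathcal{L}(\int_0^1s\,dY_{\rho'}(s))$. Thus $R=R'/3$ and
$N(B)=\int_0^1N'(s^{-1}B)\,ds$, so $\rho$ and $\rho'$ have the same escape
rates. Hence the densities of $\mu$ and of $\mu*\rho$ belong to exactly the
same classes $c^r$. For a law with the factorization property, convolution
with the background driving law never gains any order of smoothness.

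\textbf{B.} 1. \textit{One direction of noise.} Let $R=0$, and let $N$ be a
measure of mass $\lambda$ on the line through a cyclic vector of $Q$. Every
proper invariant subspace misses that vector, so the binding case of
(\ref{crit}) is $W=\{0\}$. The density is of class $c^r$ iff
\[
\lambda>\tr Q+r\max\{\operatorname{Re}z:\ z\text{ an eigenvalue of }Q\}.
\]
For instance, let an oscillator $x''+bx'+cx=0$, with $b>0$ and $b^2<4c$,
receive independent nonzero kicks in its velocity at rate $\lambda$, with a
finite logarithmic moment. The stationary law of $(x,x')$ has a density of
class $c^r$ iff $\lambda>b(1+r/2)$, whatever the law of the kicks.

2. \textit{Multivariate Dickman laws.} For bounded jumps at a finite rate one
obtains Dickman-type laws, whose operator versions were recently studied by
Kovtun, Leonenko and Pepelyshev (2026). If the jump law charges no proper
invariant subspace, the criterion is again the one displayed in B.1.

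3. \textit{Symmetric laws.} If $\rho$ is symmetric, then $\hat\mu>0$, so a
bounded density has an integrable Fourier transform. Thus $\mu$ has a bounded
density iff $\lambda(W)>\tau(W)$ for all proper invariant $W$. In that case
the density is continuous and, by Theorem 2, nonincreasing along every orbit.

\medskip
\begin{center}\textbf{REFERENCES}\end{center}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}
\setlength{\itemsep}{0pt}}
\item Bennett, J., Carbery, A., Christ, M. and Tao, T. (2008). The
Brascamp--Lieb inequalities: finiteness, structure and extremals.
\textit{Geom. Funct. Anal.} \textbf{17}, 1343--1415.
\item Cordero-Erausquin, D., Fradelizi, M. and Maurey, B. (2004). The (B)
conjecture for the Gaussian measure of dilates of symmetric convex sets and
related problems. \textit{J. Funct. Anal.} \textbf{214}, 410--427.
\item Eskenazis, A., Nayar, P. and Tkocz, T. (2018). Gaussian mixtures:
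entropy and geometric inequalities. \textit{Ann. Probab.} \textbf{46},
2908--2945.
\item Ginibre, J. (1970). General formulation of Griffiths' inequalities.
\textit{Comm. Math. Phys.} \textbf{16}, 310--328.
\item Iksanov, A. M., Jurek, Z. J. and Schreiber, B. M. (2004). A new
factorization property of the selfdecomposable probability measures.
\textit{Ann. Probab.} \textbf{32}, 1356--1369.
\item Jurek, Z. J. and Mason, J. D. (1993). \textit{Operator-Limit
Distributions in Probability Theory.} Wiley, New York.
\item Kanter, M. (1977). Unimodality and dominance for symmetric random
vectors. \textit{Trans. Amer. Math. Soc.} \textbf{229}, 65--85.
\item Kingman, J. F. C. (1993). \textit{Poisson Processes.} Oxford Univ.
Press.
\item Kovtun, A. S., Leonenko, N. N. and Pepelyshev, A. (2026).
Multidimensional Dickman distribution and operator selfdecomposability.
arXiv:2602.12988.
\item Masuda, H. (2004). On multidimensional Ornstein--Uhlenbeck processes
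driven by a general L\'evy process. \textit{Bernoulli} \textbf{10}, 97--120.
\item Price, T. McM. (2017). An inequality for the heat kernel on an Abelian
Cayley graph. \textit{Electron. Commun. Probab.} \textbf{22}.
\item Priola, E. and Zabczyk, J. (2009). Densities for Ornstein--Uhlenbeck
processes with jumps. \textit{Bull. London Math. Soc.} \textbf{41}, 41--50.
\item Regev, O. and Stephens-Davidowitz, N. (2017). An inequality for
Gaussians on lattices. \textit{SIAM J. Discrete Math.} \textbf{31},
749--757.
\item Sato, K. (1982). Absolute continuity of multivariate distributions of
class $L$. \textit{J. Multivariate Anal.} \textbf{12}, 89--94.
\item Sato, K. (1999). \textit{L\'evy Processes and Infinitely Divisible
Distributions.} Cambridge Univ. Press.
\item Sato, K. and Yamazato, M. (1978). On distribution functions of class
$L$. \textit{Z. Wahrsch. verw. Gebiete} \textbf{43}, 273--308.
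\item Sato, K. and Yamazato, M. (1984). Operator-selfdecomposable
distributions as limit distributions of processes of Ornstein--Uhlenbeck
type. \textit{Stochastic Process. Appl.} \textbf{17}, 73--100.
\item Stein, E. M. (1993). \textit{Harmonic Analysis.} Princeton Univ. Press.
\item Urbanik, K. (1972). L\'evy's probability measures on Euclidean spaces.
\textit{Studia Math.} \textbf{44}, 119--148.
\item Wolfe, S. J. (1971). On the continuity properties of $L$ functions.
\textit{Ann. Math. Statist.} \textbf{42}, 2064--2073.
\item Wolfe, S. J. (1978). On the unimodality of multivariate symmetric
distribution functions of class $L$. \textit{J. Multivariate Anal.}
\textbf{8}, 141--145.
\item Yamazato, M. (1978). Unimodality of infinitely divisible distribution
functions of class $L$. \textit{Ann. Probab.} \textbf{6}, 523--531.
\item Yamazato, M. (1983). Absolute continuity of operator-self-decomposable
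distributions on $R^d$. \textit{J. Multivariate Anal.} \textbf{13},
550--560.
\item Zolotarev, V. M. (1963). The analytic structure of infinitely divisible
laws of class $L$. \textit{Litovsk. Mat. Sb.} \textbf{3}, 123--140.
\end{list}}

\end{document}
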